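# The norm of twisted Hilbert transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parcet and Rogers proved that, for an orthogonal action and $1<p\ne2<\infty$, the twisted Hilbert transform $H_u\rtimes\mathrm{id}$ is $L_p$-bounded if and only if the orbit of $u$ is finite. We determine the exact order of its norm, in every dimension, for $p\notin[4/3,4]$. In dimensions two and three we also determine it at $p=4/3$ and $p=4$, and we prove polylogarithmic growth in between. We extend the finite orbit criterion to distal actions. For arbitrary linear actions of arbitrary discrete groups, we show that the weak $(1,1)$ norm is comparable to the square root of the number of lines in the orbit.

## 1. Introduction

### Setting

Let $G$ be a discrete group and $\gamma:G\to GL_n(\mathbb R)$ a representation. Let $X$ be one of the following groups:

1. $\mathbb R^n$, with $\gamma$ orthogonal;
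2. the Bohr compactification of $\mathbb R^n$, with $\gamma$ arbitrary;
3. $\mathbb T^n$, with $\gamma(G)\subset GL_n(\mathbb Z)$.

Let $\mathcal M=L_\infty(X)\rtimes G$, with its usual trace $\tau$ and with $\lambda_g^*f\lambda_g=f\circ\gamma_g$. This is the group von Neumann algebra of $\widehat X\rtimes G$. For $v\neq0$, let $H_v$ be the Fourier multiplier with symbol $-i\,\mathrm{sgn}\langle v,\xi\rangle$. Fix $u\ne0$. The twisted Hilbert transform is
$$T\Big(\sum_g f_g\lambda_g\Big)=\sum_g(H_uf_g)\lambda_g .$$
Write $\|T\|_p$ and $\|T\|_{p,cb}$ for its norm and its completely bounded norm on $L_p(\mathcal M)$. Throughout, $1<p<\infty$ and
$$\Omega=\gamma(G)u,\qquad N=|\Omega|,\qquad W=\operatorname{span}\Omega,\qquad d=\dim W,\qquad \alpha=\Big|\frac12-\frac1p\Big| .$$
Call the action *distal* if all eigenvalues of all $\gamma_g|_W$ have modulus one. Orthogonal and unipotent actions are distal.

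### Previous results

Parcet and Rogers [PR, Theorem A] treat orthogonal actions in cases 1 and 2. They prove that, for $p\neq2$, $T$ is bounded if and only if $N<\infty$. They prove weak type $(1,1)$ in case 2 when $N<\infty$ and $G$ is amenable. Their upper bounds use the triangle inequality over the orbit, and they give no lower rate of growth. I know of no sharper estimates for $T$ in the literature.

The closest later results are the following.

- Parcet, de la Salle and Tablate [PST] characterized local boundedness of idempotent Schur multipliers at transverse points of $C^1$ boundaries. Their result is qualitative.
- For *scalar* functions and $N$ directions in the plane, Meyer's inequality (2.1) below holds with constant $C_p(\log N)^\alpha$ for $4/3<p<4$, and this is sharp [ADHPR, Lemma 7.21]. The proof uses scalar weighted inequalities. An upper bound for $T$ needs an operator-valued inequality.
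- Lai and Liu [LL] obtained logarithmic $S_4$ estimates for smooth, single-scale point–line Schur multipliers.

### New results

Suppose $N<\infty$. Then $\bar G=\gamma(G)|_W$ is finite. By Jordan's theorem it has an abelian subgroup $A$ whose index is at most a constant $J(d)$. Fix such an $A$, put $U=\operatorname{span}(Au)$, and let
$$\delta=\min\big\{\rho\big((a-1)|_U\big):\ a\in A,\ au\ne u\big\},$$
where $\rho$ is the spectral radius. Put $\delta=2$ if $Au=\{u\}$. We will see that $2/N\le\delta\le2$, and that $\delta\approx1/N$ when $d\le3$.

**Theorem 1.** If $N<\infty$ and $p\notin[4/3,4]$, then
$$\|T\|_p\approx\|T\|_{p,cb}\approx N^{\alpha}\,\delta^{\frac12-\alpha},$$
with constants depending only on $p$ and $d$.

The norm is therefore not determined by $N$ and $d$ alone. For example, let $N=k^2$, $\zeta=e^{2\pi i/N}$ and $u=(1,1)\in\mathbb C^2$. The cyclic group generated by $\mathrm{diag}(\zeta,\zeta^2)$ has $\delta\approx1/N$. The one generated by $\mathrm{diag}(\zeta,\zeta^k)$ has $\delta\approx1/\sqrt N$.

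**Theorem 2.** Let the action be distal and $p\ne2$. Then $T$ is $L_p$-bounded if and only if $N<\infty$. In that case the following hold, with implicit constants depending only on $p$ and $d$.

**(a)** If $p\in\{4/3,4\}$, then
$$\max\{(N\delta)^{1/4},\log N\}\lesssim\|T\|_p\le\|T\|_{p,cb}\lesssim(N\delta)^{1/4}\log(4/\delta).$$

**(b)** If $4/3<p<4$, then
$$(\log N)^\alpha\lesssim\|T\|_p\le\|T\|_{p,cb}\lesssim(N\delta)^{\alpha}\log^{2\alpha}(4/\delta).$$

**(c)** With $c>0$ absolute and $C_p$ independent of the dimension,
$$c\max\{d,\ d^{-1}\log N\}^\alpha\le\|T\|_p\le\|T\|_{p,cb}\le C_pN^\alpha .$$

For $d\le3$ and $N\geq2$, Theorems 1 and 2 give a phase transition:

| exponent | size of $\Vert T\Vert_p$ |
|---|---|
| $4/3<p<4$ | between $(\log N)^\alpha$ and $(\log N)^{2\alpha}$ |
| $p=4/3$ or $p=4$ | $\approx\log N$ |
| $p<4/3$ or $p>4$ | $\approx N^{2\alpha-1/2}$ |

**Theorem 3.** In each of cases 1–3, let $N_*\in\mathbb N\cup\{\infty\}$ be the number of lines $\mathbb Rv$ with $v\in\Omega$. Then, with absolute constants,
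$$c\sqrt{N_*}\le\|T:L_1(\mathcal M)\to L_{1,\infty}(\mathcal M)\|\le C\sqrt{N_*}.$$

Theorem 3 assumes neither amenability nor distality.

I do not determine the exact order for $4/3<p<4$. For $d\ge4$, a logarithmic gap remains at $p=4/3$ and $p=4$. For non-distal actions and $1<p<\infty$, Proposition 8 gives a necessary condition but not a characterization.

The proofs have two main ingredients. Lemma 5 bounds $\|T\|_p$ from below by the untwisted Meyer constant, with no loss. Proposition 7 is an operator-valued Meyer inequality. It combines Cotlar's identity [Co] with the Rademacher–Menshov argument known for the maximal directional Hilbert transform (see [DP, §4]).

### Standard tools

We use duality and Marcinkiewicz interpolation for noncommutative $L_p$ spaces [PX], together with the following facts.

**(F1)** For semifinite $\mathcal N$, the Hilbert transform on $L_\infty(\mathbb R)\bar\otimes\mathcal N$ has weak type $(1,1)$ with an absolute constant [P]. It is therefore $L_p$-bounded. The conjugation operator of a finite maximal subdiagonal algebra also has weak type $(1,1)$ with an absolute constant [R].

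**(F2)** In Jordan's theorem one can take $J(d)=(d+1)!$ for $d\ge71$ [Cl]. In particular, $\log J(d)\le Cd^2$.

**(F3)** A subgroup of $GL_d(\mathbb C)$ of finite exponent is finite (Burnside).

## 2. Transference

For a finite sequence $V=(v_j)$ of nonzero vectors in $\mathbb R^n$, let $R_p(V)$ be the best constant in Meyer's inequality
$$\Big\|\Big(\sum_j|H_{v_j}f_j|^2\Big)^{1/2}\Big\|_{L_p(\mathbb R^n)}\le R_p(V)\,\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_{L_p(\mathbb R^n)}.\tag{2.1}$$
Let $R_p^{op}(V)$ be the supremum of the norms of $\sum_je_jH_{v_j}$ on $L_p(L_\infty(\mathbb R^n)\bar\otimes\mathcal N)$. The supremum runs over semifinite $\mathcal N$ and mutually orthogonal projections $e_j\in\mathcal N$, acting by left multiplication.

For infinite sets, take suprema over finite subsets. Both constants are at least $1$. They are unchanged by passing from $p$ to $p'$, and by multiplying the $v_j$ by nonzero scalars.

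If $V$ is the union of subsequences $V_1,\dots,V_M$, then
$$R_p^{op}(V)\le M^\alpha\max_iR_p^{op}(V_i).\tag{2.2}$$
Indeed, for $p\ge2$ and orthogonal projections $q_i$ we have $\|\sum q_iy_i\|_p^2\le\sum\|y_i\|_p^2$ and $\sum\|q_iy\|_p^p\le\|y\|_p^p$. Hölder's inequality in $i$ then gives (2.2).

Let $\sigma$ be a continuous trace-preserving action of $\mathbb R^n$ on a semifinite algebra $\mathcal N$. On $L_2(\mathcal N)$ write $\sigma_y=\int e^{-2\pi i\langle y,\xi\rangle}dP(\xi)$, and put $H_v^\sigma=\int-i\,\mathrm{sgn}\langle v,\xi\rangle\,dP(\xi)$. The next lemma is Calderón–Coifman–Weiss transference [CW].

**Lemma 4.** If the $e_j$ are $\sigma$-invariant orthogonal projections, then $\|\sum e_jH^\sigma_{v_j}\|_p\le R_p^{op}(V)$. If $\mathcal N$ is commutative, then (2.1) holds for the $H_{v_j}^\sigma$ with constant $R_p(V)$.

*Proof.* In the first case let $\mathcal B=L_p(\mathcal N)$. In the second let $\mathcal B=L_p(\mathcal N;\ell_2)$, with $e_j$ the coordinate projections. In both cases $\sum e_jH_{v_j}$ obeys the stated bound on $L_p(\mathbb R^n;\mathcal B)$.

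Let $m_j$ be the symbol of $H_{v_j}$ and let $\varphi_\varepsilon$ be a Gaussian approximate identity. Define Schwartz functions $k_j$ by $\widehat k_j=(m_j*\varphi_\varepsilon)\widehat{\varphi_\varepsilon}$. Convolution with $\sum k_je_j$ obeys the same bound, because it is an average of modulated copies of the original operator, composed with a contraction.

Apply this convolution to $x\mapsto1_{|x|<r}\,\sigma_{-x}b$, with $b\in\mathcal B$, and let $r\to\infty$. This gives the bound for $\sum e_j\int k_j(y)\sigma_y\,dy$ on $\mathcal B$. As $\varepsilon\to0$, $\widehat k_j\to m_j$ boundedly at every point, including points of $v_j^\perp$. So the operators converge strongly on $L_2$, and Fatou's lemma finishes the proof. ∎

Given a linear map $\Lambda:\mathbb R^n\to\mathbb R^m$, the action $\sigma_yf=f(\cdot-\Lambda y)$ yields
$$R_p(\Lambda V\setminus\{0\})\le R_p(V).\tag{2.3}$$

The next lemma replaces the twisted Meyer inequality of [PR]. Compare [PST, Lemma 2.3] for Schur multipliers.

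**Lemma 5.** In cases 1–3, $R_p(\Omega)\le\|T\|_p$.

*Proof.* Take finitely many distinct vectors $v_j=\gamma_{g_j}^{-1}u$. Since $(H_uf)\circ\gamma_g=H_{\gamma_g^{-1}u}(f\circ\gamma_g)$, we have
$$T(\lambda_{g_j}f)=\lambda_{g_j}H_{v_j}f.$$
Let $\iota:\mathbb R^n\to X$ be the canonical map. The matrices $\gamma_{g_j}$ are distinct, so for a small generic $x_0$ the points $\iota(\gamma_{g_j}x_0)$ are distinct. Choose a neighbourhood $O$ of $\iota(x_0)$ such that the sets $\gamma_{g_j}O$ are disjoint.

*A local coordinate.* There are a ball $B\subset\mathbb R^n$ centred at $0$, a measurable set $D\subset O$ and a measurable map $\kappa:D\to B$ such that:

- $\kappa$ sends Haar measure on $D$ to $c$ times Lebesgue measure on $B$, for some $c>0$;
- if $x\in D$ and $\kappa(x)+y\in B$, then $x+\iota y\in D$ and $\kappa(x+\iota y)=\kappa(x)+y$.

In cases 1 and 3, take $D=\iota(x_0+B)$ with $B$ small.

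In case 2, $O$ contains the preimage of a neighbourhood of $q\iota(x_0)$ under some homomorphism $q:X\to\mathbb T^m$. We may take $q$ to be given by a $\mathbb Z$-basis of a finitely generated subgroup of $\mathbb R^n$ containing $\mathbb Z^n$. Then $q$ is onto, and $q\iota$ lifts to an injective linear map $\mathbb R^n\to\mathbb R^m$. Let $B'$ be a small ball in a complement of its range. Take $D=q^{-1}(q\iota(x_0+B)+B')$ with $B$ small, and let $\kappa$ be the $B$-coordinate.

*Rescaling.* For $f\in C_c(\mathbb R^n)$ put $f^\varepsilon=1_D\,f(\kappa/\varepsilon)$. For fixed $y$ and small $\varepsilon$,
$$\langle f^\varepsilon(\cdot-\iota(\varepsilon y)),f^\varepsilon\rangle=c\varepsilon^n\langle f(\cdot-y),f\rangle .$$
By Lévy's continuity theorem, the spectral measure of $f^\varepsilon$, dilated by $\varepsilon$ and divided by $c\varepsilon^n$, converges weakly to $|\widehat f|^2d\xi$. The limit gives no mass to hyperplanes. After polarization, for $f,h\in C_c(\mathbb R^n)$,
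$$(c\varepsilon^n)^{-1}\langle H_vf^\varepsilon,h^\varepsilon\rangle\longrightarrow\langle H_vf,h\rangle .\tag{2.4}$$

*Testing $T$.* Put $F=\sum\lambda_{g_j}f_j^\varepsilon$ and $F'=\sum\lambda_{g_j}h_j^\varepsilon$. Since the sets $\gamma_{g_j}D$ are disjoint, $F^*F=\sum|f_j^\varepsilon|^2$. Hence
$$\|F\|_p=(c\varepsilon^n)^{1/p}\|(f_j)\|_{L_p(\ell_2)},$$
and similarly for $\|F'\|_{p'}$. Moreover $\tau(F'^*TF)=\sum\langle H_{v_j}f_j^\varepsilon,h_j^\varepsilon\rangle$. By (2.4),
$$\Big|\sum_j\langle H_{v_j}f_j,h_j\rangle\Big|\le\|T\|_p\,\|(f_j)\|_{L_p(\ell_2)}\|(h_j)\|_{L_{p'}(\ell_2)}.$$
Duality gives the claim. ∎

## 3. Lower bounds in Meyer's inequality

The test functions below are mostly classical. Part (b) uses Fefferman's argument [F] with a version of the Schoenberg–Keich Besicovitch set [K].

**Lemma 6.**

**(a)** If $V\subset\mathbb R^n$ consists of $K$ unit vectors at mutual distances at least $\eta\in(0,2]$, then $R_p(V)\ge c_nK^\alpha\eta^{1/2-\alpha}$.

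**(b)** Let $V\subset\mathbb R^2$ and $0<\eta\le1/2$. If every point of $[0,1]$ is within $\eta$ of the slope of a vector of $V$, then
$$R_p(V)\ge c\log^\alpha(1/\eta),\qquad R_4(V)\ge c\log(1/\eta).$$
In particular, the vertices of a regular $k$-gon centred at $0$ satisfy $R_p\ge c(\log k)^\alpha$ and $R_4\ge c\log k$.

**(c)** If $V$ consists of $d$ linearly independent vectors, then $R_p(V)\ge cd^\alpha$.

**(d)** If $V$ consists of $K$ pairwise non-parallel vectors, then $\liminf_{p\downarrow1}(p-1)R_p(V)^p\ge c\sqrt K$.

*Proof.* In (a)–(c), assume $p\ge2$. We use
$$\Pi:=\Big|\sum_j\langle H_{v_j}f_j,h_j\rangle\Big|\le R_p(V)\,\|f\|_{L_p(\ell_2)}\|h\|_{L_{p'}(\ell_2)}.$$

**(a)** Consider the cylinder $\{tv_j+y:y\perp v_j,\ |y|\le1\}$. Let $f_j$ be the indicator of its part $10/\eta\le t\le20/\eta$, and let $h_j$ be the indicator of its part $|t|\le1$. The $f_j$ have disjoint supports, and $H_{v_j}f_j\le-1/(3\pi)$ on the support of $h_j$. So $\Pi\gtrsim K$, $\|f\|\lesssim(K/\eta)^{1/p}$ and $\|h\|\lesssim K^{1/2}$.

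**(b)** We may assume $\eta$ is small. Let $m$ be the largest integer with $\eta\le2^{-m}/12$. For $\epsilon\in\{0,1\}^m$ put
$$\ell_\epsilon(t)=\sum_{i=1}^m\epsilon_i2^{-i}(t-i/m).$$
If $\epsilon$ and $\epsilon'$ first differ at $i$, then for $t\ge2$,
$$|\ell_\epsilon(t)-\ell_{\epsilon'}(t)|\ge(t-i/m)\Big(2^{-i}-\sum_{i<l\le m}2^{-l}\Big)\ge2^{-m}.$$
Choose a slope $s_\epsilon$ of $V$ within $\eta$ of the slope of $\ell_\epsilon$. Over $0\le t\le3$, the strip $|y-\ell_\epsilon(0)-s_\epsilon t|<2^{-m}/4$ lies inside $|y-\ell_\epsilon(t)|<2^{-m}/2$. Let $f_\epsilon$ and $h_\epsilon$ be the indicators of its parts over $[2,3]$ and $[0,1]$ respectively. The $f_\epsilon$ have disjoint supports, so $\|f\|\le1$. Also $\Pi\ge1/(6\pi)$.

For $(k-1)/m\le t\le k/m$, the terms of $\ell_\epsilon(t)$ with $i>k$ sum to a number in $[-3\cdot2^{-k}/m,0]$. So the section at $t$ of the union of the strips has length at most $3/m+2^{k-m}$. Thus $h$ is supported in a set of area at most $5/m$. Since $\|h\|_{L_2(\ell_2)}\le1$, Hölder's inequality gives $\|h\|_{L_{p'}(\ell_2)}\le(5/m)^\alpha$. This proves the first bound.

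For $p=4$, let $K=\lfloor1/(4\eta)\rfloor$. For $1\le j\le K$, choose a slope $s_j$ within $\eta$ of $j/K$, and let $S_j=\{|y-s_jt|\le1\}$. A point with $1\le|t|\le K$ lies in at most $5K/|t|$ of these strips, and in none unless $|y|\le3|t|$. Take
$$f_j=1_{S_j}1_{[1,K]}(t),\qquad h_j=|t|^{-1}1_{S_j}1_{[-K,-1]}(t).$$
Then $\|f\|_{L_4(\ell_2)}^4\lesssim K^2\log K$ and $\|h\|_{L_{4/3}(\ell_2)}^{4/3}\lesssim K^{2/3}\log K$, while
$$\Pi=\frac{2K}\pi\int_1^K\!\!\int_1^K\frac{ds\,dt}{t(s+t)}\gtrsim K\log^2K .$$
Hence $R_4(V)\gtrsim\log K$.

**(c)** Apply Lemma 4 on the probability space $\mathbb T^d\times\mathbb Z_{d+1}$, with $v_j$ translating the coordinate $x_j$. Let $b=1_{[0,1/2)}$ and $\kappa(x,z)=z+\sum_i i\,b(x_i)\in\mathbb Z_{d+1}$. The set $Y_j=\{z+\sum_{i\ne j}i\,b(x_i)=0\}$ does not depend on $x_j$ and has measure $1/(d+1)$. Put
$$f_j=1_{Y_j}\,b(x_j),\qquad h_j=1_{Y_j}\,(1-b(x_j))\,\mathrm{sgn}(Hb)(x_j),$$
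where $H$ is the Hilbert transform on $\mathbb T$. Then $f_j$ is supported in $\{\kappa=j\}$, and $h_j$ is supported in $\{\kappa=0\}$. So $\|f\|\le1$, $\|h\|\le d^{1/2-1/p'}=d^{-\alpha}$ and $\Pi\ge c$.

**(d)** By (2.3) and a generic projection, we may assume the $v_j$ are unit vectors in $\mathbb R^2$. Let every $f_j$ be the indicator of the unit disc. Then $|H_{v_j}f_j|\ge c/t$ at $tv_j+y$ whenever $t\ge2$, $y\perp v_j$ and $|y|\le1/2$. These half-strips are disjoint for $t\ge t_0=t_0(V)$. Thus
$$R_p(V)^p\ge\frac{Kc^p\,t_0^{1-p}}{(p-1)\,\pi K^{p/2}},$$
and the claim follows. ∎

## 4. An operator-valued Meyer inequality

For $L\ge1$ put
$$\Psi_p(L)=\begin{cases}\log^{2\alpha}(2L),&\alpha<1/4,\\ \log(2L),&\alpha=1/4,\\ L^{2\alpha-1/2},&\alpha>1/4.\end{cases}$$

**Proposition 7.** Let $V=(v_0,\dots,v_{L-1})$. Suppose that, for every $\xi$, the sequence $\mathrm{sgn}\langle v_j,\xi\rangle$ changes value at most $\nu$ times. Then $R_p^{op}(V)\le C_{p,\nu}\Psi_p(L)$.

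*Proof.* We may assume $p>2$. By repeating the last vector, we may also assume $L=2^m$ with $m\ge1$. Write $H_j=H_{v_j}$ and $S=\sum e_jH_j$, and let $\tau$ be the trace of $L_\infty(\mathbb R^n)\bar\otimes\mathcal N$. The operator $S$ is a contraction on $L_2$, and it is bounded on $L_p$ by (F1).

**Step 1: Rademacher–Menshov.** Let $w=w^*\in L_2$ and $0\le l\le m$. Put $j(l)=2^l\lfloor j/2^l\rfloor$ and
$$Z_l(w)=l\sum_{0\le s<l}\ \sum_{i\ge0:\ (i+1)2^s<L}\big|(H_{(i+1)2^s}-H_{i2^s})w\big|^2 .$$
By binary expansion, $H_j-H_{j(l)}$ is a sum of at most $l$ distinct differences from this list. For fixed $s$ and $\xi$, at most $\nu$ of the differences have a nonzero symbol at $\xi$. The operator inequality $|\sum_{i=1}^lx_i|^2\le l\sum|x_i|^2$ and Plancherel's theorem give
$$|(H_j-H_{j(l)})w|^2\le Z_l(w)\quad\text{for all }j,\qquad \tau(Z_l(w))\le4\nu l^2\|w\|_2^2 .\tag{4.1}$$

**Step 2: Cotlar's identity.** Let $f\in L_2\cap L_\infty$, and put $f_j=e_jf$ and $g_j=H_jf_j$. Since $g_j=e_jg_j$, we have $|Sf|^2=\sum|g_j|^2$.

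The symbol $m_j$ of $H_j$ satisfies
$$m_j(\xi)m_j(\eta)=1+m_j(\xi+\eta)\big(m_j(\xi)+m_j(\eta)\big)$$
almost everywhere, and $H_j$ commutes with taking adjoints. Hence
$$|g_j|^2=|f_j|^2+H_j(f_j^*g_j+g_j^*f_j).$$
Pairing with $w=w^*\in L_2$ and summing over $j$ gives
$$\tau(w|Sf|^2)=\sum_j\tau(w|f_j|^2)-2\operatorname{Re}\sum_j\tau\big(g_j\,(H_jw)\,f_j^*\big).\tag{4.2}$$

**Step 3: $p=4$.** Let $w\ge0$ with $\|w\|_2\le1$, and put $Y=(2|H_0w|^2+2Z_m(w))^{1/2}$. By (4.1) and operator monotonicity of the square root, $|H_jw|\le Y$ for all $j$, and $\|Y\|_2\lesssim m$. Since $H_jw$ is self-adjoint, Cauchy–Schwarz gives
$$\sum_j|\tau(g_j(H_jw)f_j^*)|\le\tau(Y|Sf|^2)^{1/2}\,\tau(Y|f|^2)^{1/2}\lesssim m\|Sf\|_4\|f\|_4 .$$
Taking the supremum over $w$ in (4.2), we get $\|Sf\|_4^2\le\|f\|_4^2+Cm\|Sf\|_4\|f\|_4$. So $\|S\|_4\lesssim m$.

**Step 4: exceptional projections.** Let $E$ be a projection of finite trace. For an integer $k\ge0$, let $l=\max(m-k,0)$ and
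$$P_k=E\ \vee\ 1_{(4^{-k},\infty)}(Z_l(E))\ \vee\bigvee_{0\le i<2^{m-l}}1_{(2^{-k},\infty)}(|H_{i2^l}E|).$$
By (4.1), Chebyshev's inequality and (F1),
$$\tau(P_k)\lesssim b_k\,\tau(E),\qquad b_k=\begin{cases}4^k\big(1+(m-k)^2\big),&k\le m,\\ 2^{k+m},&k>m.\end{cases}$$
Writing $H_j=(H_j-H_{j(l)})+H_{j(l)}$, we also get
$$\|(H_jE)(1-P_k)\|_\infty\le2^{1-k}\quad\text{for all }j.$$

Suppose $fP_k=0$. Then $f_jE=0$ and $f_j^*=(1-P_k)f_j^*$. So (4.2) with $w=E$ yields
$$\|(Sf)E\|_2^2\le2^{2-k}\sum_j\|g_j\|_2\|f_j\|_2\le2^{2-k}\|f\|_2^2 .\tag{4.3}$$

**Step 5: $p\ne4$.** Let $Q_k=P_0\vee\dots\vee P_k$ and $Q_{-1}=0$. Decompose an arbitrary $f\in L_2\cap L_\infty$ as
$$f=\sum_{k=0}^Mf(Q_k-Q_{k-1})+f(1-Q_M).$$
For the term $k=0$, use $\|S\|_2\le1$. For $k\ge1$, use (4.3) with $P_{k-1}$. The contribution of the remainder tends to $0$ as $M\to\infty$, again by (4.3).

Hölder's inequality gives $\|fQ_k\|_2\le\tau(Q_k)^\alpha\|f\|_p$. Also $\tau(Q_k)^\alpha\le\sum_{i\le k}\tau(P_i)^\alpha$. Therefore
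$$\|(Sf)E\|_2\lesssim\Sigma\ \tau(E)^\alpha\|f\|_p,\qquad\text{where }\ \Sigma=\sum_{k\ge0}2^{-k/2}b_k^\alpha .\tag{4.4}$$
Since $\alpha<1/2$ and $\alpha\ne1/4$,
$$\Sigma\le\sum_{k\le m}2^{k(2\alpha-1/2)}(1+m-k)^{2\alpha}+2^{m\alpha}\sum_{k>m}2^{k(\alpha-1/2)}\lesssim\Psi_p(L).$$

Take $E=1_{(t,\infty)}(|Sf|)$, which has finite trace because $Sf\in L_2$. The left side of (4.4) is then at least $t\,\tau(E)^{1/2}$. Hence
$$\|Sf\|_{p,\infty}\lesssim\Psi_p(L)\|f\|_p.$$
Finally, interpolate between exponents $2<p_0<p<p_1$ lying on the same side of $4$. On each side, $\log\Psi_p(L)$ is affine in $1/p$. Marcinkiewicz interpolation therefore gives $\|S\|_p\lesssim\Psi_p(L)$. ∎

## 5. Passing to a subgroup of finite index

Assume $N_*<\infty$. The subgroup
$$G_0=\{g:\ \gamma_gv\in\mathbb R_+v\text{ for all }v\in\Omega\}$$
is normal and has finite index. Let $g_1,\dots,g_k$ be coset representatives. Put $\mathcal M_0=L_\infty(X)\rtimes G_0$, and let $\mathbb E:\mathcal M\to\mathcal M_0$ be the conditional expectation. The standard induction map
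$$\pi:\mathcal M\to M_k(\mathcal M_0),\qquad\pi(x)=\big(\mathbb E(\lambda_{g_i}^*x\lambda_{g_j})\big)_{i,j},$$
is a normal $*$-homomorphism. It preserves the trace when $M_k$ carries its normalized trace.

Let $T_v^0$ denote $H_v\rtimes\mathrm{id}_{G_0}$, acting entrywise on $M_k(\mathcal M_0)$. Checking on elements $f\lambda_g$ gives
$$\pi(Tx)=\sum_ie_{ii}\,T^0_{v_i}\pi(x),\qquad v_i=\gamma_{g_i}^{-1}u .\tag{5.1}$$

If $N<\infty$, then $G_0$ fixes $W$ pointwise. Translations by $W$ therefore extend to a trace-preserving action $\sigma$ on $M_k(\mathcal M_0)$, and $T^0_v=H_v^\sigma$. Group the equal $v_i$ in (5.1) and apply Lemma 4. The same argument applies to matrix amplifications. Together with Lemma 5, this gives
$$R_p(\Omega)\le\|T\|_p\le\|T\|_{p,cb}\le R_p^{op}(\Omega),\tag{5.2}$$
where the last constant is computed in $W\cong\mathbb R^d$.

## 6. Proofs of Theorems 1 and 2

### Finite orbits

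Let $K=|Au|$. The orbit $\Omega$ is a union of at most $J(d)$ sets $gAu$ with $g\in\bar G$, so
$$K\le N\le J(d)K.$$

Decompose $U=U_1\oplus\dots\oplus U_\ell$ into irreducible real $A$-modules. All components of $u$ are nonzero, because $Au$ spans $U$. Identify each $U_i$ with $\mathbb R$ or $\mathbb C$ so that $a\in A$ acts by a unimodular scalar $\chi_i(a)$ and $u=\ell^{-1/2}(1,\dots,1)$. Then
$$\delta=\min_{au\ne u}\ \max_i|\chi_i(a)-1|.$$
If $a|_U$ has order $k_a>1$, then $k_a\le K$ and
$$\max_i|\chi_i(a)-1|\ge2\sin(\pi/k_a)\ge4/k_a.\tag{6.1}$$
In particular, $K\delta\ge2$.

Let $k=\max_i|\chi_i(A)|$. Suppose $d\le3$. If no $U_i$ is a plane, then $K\le8$. Otherwise exactly one is, say $U_1$. Then $k\ge3$ and $K\le2k$. Squaring an element with $\chi_1(a)=e^{2\pi i/k}$ shows that $\delta\le4\pi/k$. Thus $N\delta\approx1$ when $d\le3$.

**Lower bounds.** In the coordinates above, $Au$ consists of $K$ unit vectors at mutual distances at least $\delta/\sqrt d$. By (2.3) and Lemma 6(a),
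$$R_p(\Omega)\gtrsim_dN^\alpha\delta^{1/2-\alpha}.$$

If $k\ge3$, the projection of $Au$ to some $U_i$ is a regular $k$-gon. By Lemma 6(b), $R_p(\Omega)\ge c(\log k)^\alpha$ and $R_4(\Omega)\ge c\log k$. These two bounds are trivial for $k\le2$. Since $K\le k^d$, (F2) gives
$$\log N\le Cd^2+d\log k.$$
Finally, $\Omega$ contains a basis of $W$, so $R_p(\Omega)\ge cd^\alpha$ by Lemma 6(c). With (5.2), these inequalities give all the lower bounds in Theorems 1 and 2.

**Upper bounds.** Applying (2.2) to singletons gives $R_p^{op}(\Omega)\le C_pN^\alpha$. This proves the upper bound in Theorem 2(c). By (5.2), all the other upper bounds follow from
$$R_p^{op}(\Omega)\lesssim_{p,d}(N\delta)^\alpha\,\Psi_p(2/\delta).\tag{6.2}$$

If $\delta\ge1$, the singleton bound gives (6.2). So let $\delta<1$, let $a\in A$ attain the minimum defining $\delta$, and put $L=\lceil1/\delta\rceil$.

Each orbit of $\langle a\rangle$ in $Au$ has $k_a$ points, and $k_a\delta\ge4$ by (6.1). Cut it into $\lceil k_a/L\rceil\le2k_a\delta$ strings $(v,av,a^2v,\dots)$ of length at most $L$. Then $\Omega$ is covered by at most $2J(d)K\delta$ strings $(ga^sv)_s$ of length at most $L$. By (2.2) and Proposition 7, it remains to show that along each string $\mathrm{sgn}\langle ga^sv,\xi\rangle$ changes at most $8d^2$ times.

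We use de la Vallée Poussin's argument. Write $a|_U=e^{B}$, where $B$ is real and its eigenvalues have modulus at most $\theta=\pi\delta/2$. Let $r=\dim U\le d$. By Cayley–Hamilton, the real function $\phi(s)=\langle ge^{sB}v,\xi\rangle$ satisfies
$$\phi^{(r)}=\sum_{i<r}c_i\phi^{(i)},\qquad|c_i|\le\binom ri\theta^{r-i}.$$
Suppose $\phi$ has $r$ distinct zeros in an interval $I$ of length $h=1/(2d\theta)$. By Rolle's theorem, each $\phi^{(i)}$ with $i<r$ has a zero in $I$. Hence $\sup_I|\phi^{(i)}|\le h^{r-i}\sup_I|\phi^{(r)}|$, and
$$\sup_I|\phi^{(r)}|\le\big((1+\theta h)^r-1\big)\sup_I|\phi^{(r)}|\le(\sqrt e-1)\sup_I|\phi^{(r)}|.$$
This forces $\phi\equiv0$.

The interval $[0,L-1]$ has length less than $1/\delta=\pi dh$. So either $\phi\equiv0$, or $\phi$ has at most $4d^2$ zeros there. Each zero accounts for at most two changes in the sign sequence. This proves (6.2).

### Infinite orbits

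**Proposition 8.** In cases 1–3, suppose $T$ is $L_p$-bounded for some $p\ne2$. Then there is an integer $q\ge1$ such that every $\gamma_g^q|_W$ is diagonalizable with positive eigenvalues.

*Proof.* By Lemma 5, $R_p(\Omega)<\infty$. Suppose $g\in\gamma(G)|_W$ has a non-real eigenvalue $\zeta$. There is a nonzero real-linear map $\Lambda:W\to\mathbb C$ with $\Lambda g=\zeta\Lambda$, and there is $v\in\Omega$ with $\Lambda v\ne0$. The directions of the vectors $\zeta^s\Lambda v\in\Lambda\Omega$ either are dense in the circle or form a regular polygon. By (2.3) and Lemma 6(b), $\zeta/|\zeta|$ is a root of unity whose order is bounded independently of $g$. So there is $q$ such that every $h=g^q$ has positive eigenvalues.

Suppose such an $h$ is not diagonalizable. Then there are $t>0$ and functionals $\varphi\ne0$ and $\psi$ on $W$ with
$$\varphi h=t\varphi,\qquad\psi h=t(\psi+\varphi).$$
Choose $v\in\Omega$ with $\varphi(v)\ne0$. After subtracting a multiple of $\varphi$ from $\psi$, we may assume $\psi(v)=0$. The map $(\varphi,\psi/k):W\to\mathbb R^2$ sends $h^sv$ to a vector of slope $s/k$. As $k$ is arbitrary, (2.3) and Lemma 6(b) give $R_p(\Omega)=\infty$, a contradiction. ∎

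For a distal action with $T$ bounded, Proposition 8 gives $\gamma_g^q|_W=1$ for all $g$. By (F3), $\gamma(G)|_W$ is finite, so $N<\infty$. This completes the proofs of Theorems 1 and 2. ∎

Proposition 8 also shows that on $\mathbb Z^n\rtimes SL_n(\mathbb Z)$, with $n\ge2$, the operator $T$ is unbounded for every $u\neq0$ and every $p\ne2$. Indeed, in this case $W=\mathbb R^n$ and the group contains nontrivial unipotent elements.

## 7. Proof of Theorem 3

**Lower bound.** Suppose the weak $(1,1)$ norm $\omega$ of $T$ is finite. To estimate the distribution function of $Tx$ at $t$, split $x$ spectrally at $|x|=\omega t$ and use $\|T\|_2\le1$. Integrating in $t$ gives the usual Marcinkiewicz bound
$$\|T\|_p^p\le\omega^{2-p}\Big(\frac{2p}{p-1}+\frac{4p}{2-p}\Big),\qquad1<p<2 .$$
So $\limsup_{p\downarrow1}(p-1)\|T\|_p^p\le2\omega$. Lemmas 5 and 6(d) then give $\omega\ge c\sqrt K$ for every finite $K\le N_*$.

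**Upper bound.** Let $N_*<\infty$ and use the notation of Section 5. We first check that each $T^0_v$ with $v\in\Omega$ has weak type $(1,1)$ with an absolute constant $C_0$.

In case 1, $\mathcal M_0=L_\infty(W)\bar\otimes(L_\infty(W^\perp)\rtimes G_0)$, and the first part of (F1) applies.

In cases 2 and 3, $\mathcal M_0$ is the algebra of the discrete group $\Gamma_0=\widehat X\rtimes G_0$. Since $G_0$ preserves the ray $\mathbb R_+v$, the set $P=\{(\xi,g):\langle v,\xi\rangle\ge0\}$ is a semigroup with
$$P\cup P^{-1}=\Gamma_0,\qquad P\cap P^{-1}=\{(\xi,g):\langle v,\xi\rangle=0\}.$$
The weak\*-closed span of $M_k\otimes\lambda(P)$ is therefore a finite subdiagonal algebra, which is automatically maximal (see [PX]). Its conjugation operator is $T_v^0$, so the second part of (F1) applies.

Choose $u_1,\dots,u_{N_*}\in\Omega$, one on each line. Since $T^0_{cv}=\mathrm{sgn}(c)T_v^0$, formula (5.1) shows that $\pi(Tx)$ equals, up to left multiplication by a diagonal matrix of signs,
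$$y=\sum_{j=1}^{N_*}y_j,\qquad y_j=T_{u_j}^0(e_jz)=e_jy_j,\qquad z=\pi(x).$$
Here the $e_j$ are mutually orthogonal diagonal projections.

Put $a_j=\|e_jz\|_1$. Factor $z=z_1z_2$ with $\|z_1\|_2^2=\|z_2\|_2^2=\|z\|_1$. Then
$$\sum_ja_j\le\sum_j\|e_jz_1\|_2\|z_2\|_2\le\sqrt{N_*}\,\|x\|_1 .$$

Fix $t>0$ and let $r_j=1_{(t,\infty)}(|y_j|)$. The weak type bound gives
$$\tau(r_j)\le C_0a_j/t,\qquad\|y_j(1-r_j)\|_2^2\le2C_0ta_j.$$
The right support of $\sum y_jr_j$ has trace at most $\sum\tau(r_j)$. The elements $y_j(1-r_j)$ are orthogonal in $L_2$, since $y_j=e_jy_j$. By Chebyshev's inequality,
$$\tau\big(1_{(t,\infty)}(|y|)\big)\le\sum_j\tau(r_j)+t^{-2}\sum_j\|y_j(1-r_j)\|_2^2\le\frac{3C_0\sqrt{N_*}}{t}\,\|x\|_1 .$$
Since $\pi$ preserves the trace, this is the required bound. ∎
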